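\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sH}{\mathsf{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\Li}{Li}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The real Ginibre ensemble with any number of real eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the probability $p^n_k$ that an $n\times n$ real Ginibre matrix has exactly $k$ real eigenvalues, up to a factor $1+o(1)$, in the whole range $0\le k\le n$. The result holds for both parities of $n$, and for the elliptic ensemble with any fixed parameter. In particular we obtain the large deviation rate for $k\sim\alpha n$ in closed form, in terms of a theta function. We also find the limiting spectral measure of the conditioned Ginibre matrices. Its real component is supported on $[-\sqrt{1+\alpha},\sqrt{1+\alpha}]$.
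\end{abstract}

\section{Introduction}

A real Ginibre matrix $\mathbf G$ is an $n\times n$ matrix with independent centered Gaussian entries of variance $1/n$. It typically has about $\sqrt{2n/\pi}$ real eigenvalues \cite{EKS}. We study the probability $p^n_k$ that it has exactly $k$ of them, where $k$ always has the parity of $n$. More generally, we fix $\tau\in(-1,1)$ and consider the elliptic matrix $\frac{\sqrt{1+\tau}}2(\mathbf G+\mathbf G^T)+\frac{\sqrt{1-\tau}}2(\mathbf G-\mathbf G^T)$. We set
\[
c=\frac{1-\tau}{1+\tau},\qquad P=\frac1{1-\tau}=\frac{1+c}{2c},
\]
so that the Ginibre ensemble is the case $c=P=1$.

Garc\'ia del Molino, Pakdaman, Touboul and Wainrib \cite{GPTW} showed, for $\tau=0$, that $n^{-2}\log p^n_k\to-\mathcal I[\mu_\alpha]$ when $k/n\to\alpha\in(0,1)$. Here $\mu_\alpha$ minimizes
\[
\mathcal I[\mu]=\frac12\int|z|^2d\mu(z)-\frac12\iint\log|z-z'|\,d\mu(z)d\mu(z')-\frac38
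\]
among conjugation invariant probability measures with $\mu(\R)=\alpha$, and it is the limit of the conditioned spectral measure. They left both $\mu_\alpha$ and $\mathcal I[\mu_\alpha]$ undetermined. We compute both, and we replace the logarithmic limit by an asymptotic equivalent of $p^n_k$ for every $k$.

\paragraph{Literature review.}
The joint law of the eigenvalues was found in \cite{LS,Edelman}, and $p^n_n=(1+c)^{-n(n-1)/4}$ \cite{Edelman,FN}. Akemann and Kanzieper \cite{AK} obtained an equivalent of $p^n_{n-2}$. Akemann, Byun and Lee \cite{ABL} extended it to the elliptic case, and found $p^n_{n-2l}$ up to a bounded factor for fixed $l$. At the other end, the leading order of $\log p^n_k$ for $k=o(\sqrt n/\log n)$ was obtained in \cite{KPTTZ,BMS}. Forrester \cite{F24} proved a local central limit theorem around the mean. Most of these works assume that $n$ is even.

Byun, Jalowy, Lee and Schehr \cite{BJLS} determined the leading order of $\log p^n_k$ for $k\asymp\sqrt n$. They suggested a cubic law for larger $k$, and pointed out that no closed form of $\mathcal I[\mu_\alpha]$ was available. The analogous energy is explicit for the spherical ensemble, which has a rotational symmetry \cite{F25}. A different equilibrium problem with a planar and a linear component, that of a hard wall, was recently solved in \cite{Byun}. To our knowledge, an equivalent of $p^n_k$ had been proved only in the Gaussian window and for $k\ge n-2$.

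\paragraph{Methods and summary of the main results.}
For $T>0$ and $q=e^{-2T}$, let
\[
\theta(w)=2\sinh\frac w2\prod_{j\ge1}\frac{(1-q^je^w)(1-q^je^{-w})}{(1-q^j)^2},\qquad Z=\frac{\theta'}{\theta},\qquad \eta=q^{1/24}\prod_{j\ge1}(1-q^j),
\]
and let $w_*$ be the zero of $Z'$ on the segment $(T,T+i\pi)$. Given $\alpha\in(0,1)$, put $\beta=1-\alpha$ and $\gamma=\alpha+1/c=2P-\beta$. We shall see that there is a unique pair $0<v<T$ with
\begin{equation}\label{eq:vT}
Z(v)=P,\qquad -Z''(v)/Z'(v)=\gamma .
\end{equation}
Define
\begin{equation}\label{eq:IK}
I(\alpha)=\frac14\Big[\log\big(c\,|Z'(v)|\,\theta(2v)\big)-2\beta v+\beta^2T\Big],\qquad
K(\alpha)=\frac1\eta\left(\frac{\beta\,Z'(v)^2}{\gamma\,|Z''(w_*)|}\right)^{1/12},
\end{equation}
with the limiting values $I(1)=\frac14\log(1+c)$ and $K(1)=1$. Finally let $B_0=1$ and $B_l=(2\pi)^{-l/2}l^{-l^2/2}e^{3l^2/4}\prod_{j<l}j!$, so that $B_l\sim e^{\zeta'(-1)}l^{-1/12}$. Theorem~\ref{thm:large} states that, whenever $k/n^{3/5}\to\infty$,
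\begin{equation}\label{eq:A}
p^n_k\sim B_l\,(1+c\alpha)^{1/16}K(\alpha)\,e^{-\nu^2I(\alpha)},\qquad \nu=n-\tfrac12,\quad \alpha=\frac{k-\frac12}{\nu},\quad l=\frac{n-k}2 .
\end{equation}

For the remaining values of $k$, let $f_s(x)=\log\big(1+(e^s-1)e^{-cx^2}\big)$ and
\begin{align*}
\Lambda(s)&=\frac{\sqrt{2n}}{2\pi}\int_\R f_s=-\sqrt{\frac n{2\pi c}}\,\Li_{3/2}(1-e^s),\\
E(s)&=-\frac1{8\pi^2}\iint f_s'(x)f_s'(x')\log|x-x'|\,dx\,dx'.
\end{align*}
Theorem~\ref{thm:small} states that, for $1\le k=O(n^{3/5})$ and $s$ defined by $\Lambda'(s)=k/2$,
\begin{equation}\label{eq:B}
p^n_k\sim\frac{k^{k+1/2}e^{-k}}{k!\,\sqrt{\Lambda''(s)}}\exp\left(\Lambda(s)-\frac{ks}2+\frac s4+E(s)-\Big(\frac{c\pi^4}{3840}+\frac{c^3\pi^2}{256}\Big)\frac{k^5}{n^3}\right).
\end{equation}
It also covers $k=0$. In particular, $\log p^n_k\sim-c\pi^2k^3/(48n)$ throughout the range $\sqrt n\ll k\ll n$. Theorem~\ref{thm:mu} gives $\mu_\alpha$ explicitly, and confirms the smoothness and the monotonicity of its support conjectured in \cite{GPTW}.

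The proofs avoid the planar gas. We write the generating function of $p^n_k$ as an average over Gaussian antisymmetric matrices, which we analyze directly when $k$ is small. For large $k$ we transform it into an integral over $l$ particles on a line, interacting through a Cauchy determinant. This is the interaction of Hoppe's matrix model. For a quadratic potential that model was solved with elliptic functions in \cite{KKN}, and its interpretation by a conducting wall is discussed in \cite{Melin}. We use loop equations as in \cite{Johansson,BGK}, changes of variables as in \cite{Shcherbina,BFG}, and a moment bound modeled on \cite{BMP}. The residue computation of $K$ is of the kind used for genus one free energies in \cite{EKK}.

\paragraph{Organization of the paper.}
Throughout, $N=\lfloor n/2\rfloor$ and $a=\nu-2N\in\{-\frac12,\frac12\}$. The letter $C$ denotes constants independent of $n$, and $m(f)=\int f\,dm$. Section~\ref{sec:exact} contains the exact formulas, and Section~\ref{sec:eq} solves the associated equilibrium problem. Sections~\ref{sec:large} and~\ref{sec:small} prove \eqref{eq:A} and \eqref{eq:B}. Section~\ref{sec:mu} determines $\mu_\alpha$. One estimate is deferred to the appendix.

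\section{Two exact formulas for $p^n_k$}\label{sec:exact}

Let $x_1,\dots,x_N>0$ have density proportional to $\prod_{i<j}(x_i^2-x_j^2)^2\prod_jx_j^{2a+1}e^{-x_j^2}$. The points $\pm ix_j$ are distributed as the nonzero eigenvalues of a Gaussian antisymmetric matrix of size $n$. Let $M$ be the compression of multiplication by $e^{-cx^2}$ to the even polynomials of degree less than $2N$ in $L^2(\R_+,x^{2a+1}e^{-x^2}dx)$. For even $n$, the next identity is another form of the determinantal formulas of \cite{KPTTZ,BMS}.

\begin{proposition}\label{pro:gen}
For all $n$ and $z$,
\[
\sum_lp^n_{n-2l}z^l=\E\prod_{j=1}^N\Big(e^{-cx_j^2}+z(1-e^{-cx_j^2})\Big)=\det\big(M+z(1-M)\big).
\]
\end{proposition}

\begin{proof}
We start from the Pfaffian formula of \cite{Sinclair,FN}. The sum is a constant multiple of the Pfaffian of the skew form
\begin{align*}
\langle f,g\rangle={}&\iint f(x)g(y)\sgn(y-x)\,dx\,dy\\
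&+2iz\int_{\Im w>0}\big(f(w)g(\bar w)-f(\bar w)g(w)\big)\erfc(\sqrt{2P}\Im w)\,d^2w
\end{align*}
on the span of $x^je^{-x^2/2}$, $0\le j<n$. For odd $n$ the matrix is bordered by the integrals $\int f$.

The form vanishes on two functions of the same parity. Let $f$ be even, and let $g=G'$ be odd, with $G$ vanishing at infinity. We have $\int_0^\infty2\xi\sinh(2y\xi)\erfc(\sqrt{2P}y)\,dy=e^{\xi^2/2P}-1$. Plancherel's formula in the variable $\Re w$ therefore gives
\[
\langle f,g\rangle=-\frac1\pi\int\hat f(\xi)\hat G(\xi)\Big(1+z(e^{\xi^2/2P}-1)\Big)d\xi .
\]
Choose the bases $\xi^{2j}e^{-\xi^2/2}$, with $0\le j<n-N$ for $\hat f$ and $0\le j<N$ for $\hat G$. For odd $n$, the border $\hat f(0)$ removes the index $j=0$ from the first basis. With $\xi^2=(1+c)x^2$, the Pfaffian becomes a constant multiple of
\[
\det\Big[\int_0^\infty x^{2i+2j+2a+1}e^{-x^2}\big(e^{-cx^2}+z(1-e^{-cx^2})\big)dx\Big]_{0\le i,j<N}.
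\]
Andr\'eief's identity and the value at $z=1$ conclude the proof.
\end{proof}

The eigenvalues of $M$ lie in $(0,1)$, so $\lfloor k/2\rfloor$ is distributed as a sum of independent Bernoulli variables. Let $e_l$ be the $l$-th elementary symmetric function of the eigenvalues of $M^{-1}$. For $y_i\ge1$ we have $\prod y_i\ge\prod(y_i-1)\ge(1-\sum y_i^{-1})\prod y_i$. Hence
\begin{equation}\label{eq:bonf}
e_l-Ne_{l-1}\le p^n_{n-2l}/p^n_n\le e_l .
\end{equation}

From now on we identify $u\in\R$ with the point $p=\frac12+iu$. Define
\[
\psi(p)=\frac{(P+p)^{N+a}}{(P-p)^N},\qquad \phi(p)=\frac{\psi(p)}{\psi(p-1)},\qquad \chi(p)=\Big(1-\Big(\frac{p-P}{p+n}\Big)^N\Big)^2 .
\]
On the line $\Re p=\frac12$ we have $\phi=e^{\nu U/2+ia\vartheta}$, where
\[
U(u)=\log\frac{u^2+(P+\frac12)^2}{u^2+(P-\frac12)^2},\qquad\vartheta(u)=\arg\frac{P+p}{P+p-1}.
\]
For $n\ge P$ and $\Re p\ge\frac12$ we have $|\chi|\le\min(4,Cn^4/|p|^2)$. The following formula is in the spirit of the contour integrals of Br\'ezin and Hikami \cite{BH}. The factor $\chi$ allows us to integrate over a line, on which the interaction is positive.

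\begin{proposition}\label{pro:cauchy}
For $n\ge P$,
\[
e_l=\frac1{l!\,(2\pi)^l}\int_{\R^l}\prod_{i<j}\frac{(u_i-u_j)^2}{1+(u_i-u_j)^2}\prod_{j=1}^l(\phi\chi)(\tfrac12+iu_j)\,du_j .
\]
\end{proposition}

\begin{proof}
To a polynomial $f$ of degree less than $N$ in $y=cx^2$, associate $F(p)=\int_0^\infty f(y)y^ae^{-(p+P)y}dy$ and $r=\psi F$. The map $f\mapsto r$ is an isomorphism onto the span $\mathcal R$ of $(p-P)^{-j}$, $1\le j\le N$. The relation $\tilde f=M^{-1}f$ means that $\tilde F(p)-F(p-1)$ vanishes to order $N$ at $P$. Equivalently, $\tilde r$ is the principal part at $P$ of $\psi(p)F(p-1)=\phi(p)r(p-1)$. This function has no other pole in $\Re p\ge\frac12$, and multiplication by $\chi$ does not change its principal part.

Let $H_\pm$ be the Hardy spaces of the half-planes $\pm(\Re p-\frac12)>0$. Let $\Pi$ be the projection on $H_-$, and let $(Sg)(p)=(\Pi g)(p-1)$. We have shown that the compact operator $\mathsf A=\Pi\phi\chi S$ on $H_-$ preserves $\mathcal R$, and is similar to $M^{-1}$ there.

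The dual of $H_-/\mathcal R$, for the pairing $\int fg\,du$, consists of the $f\in H_+$ that vanish to order $N$ at $P$. On this space the transpose of $\mathsf A$ is $f\mapsto(\phi\chi f)(\cdot+1)$. An eigenfunction with eigenvalue $\lambda\ne0$ would satisfy, for $p>P$ and all $j$,
\[
\lambda^jf(p)=\frac{\psi(p+j)}{\psi(p)}f(p+j)\prod_{i=1}^j\chi(p+i).
\]
The right side decays faster than any exponential in $j$, so $f=0$. The nonzero eigenvalues of $\mathsf A$, with their algebraic multiplicities, are therefore those of $M^{-1}$.

The operator $S$ is positive, with kernel $[2\pi(1-i(u-u'))]^{-1}$, and $\phi\chi$ is integrable. Thus $S^{1/2}\phi\chi S^{1/2}$ is of trace class, and it has the same nonzero eigenvalues as $\mathsf A$. Its Fredholm determinant is $\sum e_lz^l$. Fredholm's expansion and Cauchy's determinant formula give the result.
\end{proof}

\section{The equilibrium problem and analysis of the rate function}\label{sec:eq}

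Let $G(p,p')=\log|(p+\bar p')/(p-p')|$ be the Green function of the right half-plane. On our line it equals $g(u-u')$, where $g(u)=\frac12\log(1+u^{-2})$, and $U=2G(P,\cdot)$. The energy associated with Proposition~\ref{pro:cauchy} is
\[
\mathcal E=\iint g(u-u')\,d\rho(u)d\rho(u')-\rho(U),
\]
where $\rho$ has mass $\beta=2l/\nu$. We now construct its equilibrium measure.

We use the following classical facts. The function $Z$ is odd and $2\pi i$-periodic, $Z(w+2T)=Z(w)+1$, and $-Z'$ is a Weierstrass function plus a constant. The heat equation and the addition theorem read
\begin{equation}\label{eq:heat}
\partial_TZ=-Z''-2ZZ',\qquad Z(w+v)-Z(w-v)-2Z(v)=\frac{Z''(v)}{Z'(v)-Z'(w)} .
\end{equation}
The function $Z'$ maps the rectangle with corners $0,T,T+i\pi,i\pi$ conformally onto the upper half-plane. It increases from $-\infty$ to $+\infty$ as the boundary is followed in this order. Since $Z(T)=Z(T+i\pi)=\frac12$, its zero $w_*$ lies on the side $(T,T+i\pi)$.

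Consequently $p=Z(w)$ maps the cylinder $0<\Re w<T$ conformally onto the right half-plane minus a slit $\Sigma=\{\frac12+iu:|u|\le L\}$, whose ends are $Z(w_*)$ and its conjugate. We have $Z'<0$ on the right side of $\Sigma$, and $Z'>0$ on its left side.

Given $T$, we use \eqref{eq:vT} to define $v$, $\gamma>0$ and $\beta=2P-\gamma$. By \eqref{eq:heat}, $dv/dT=\beta$. Set
\begin{equation}\label{eq:PhiY}
\Phi=\log\left|\frac{\theta(w+v)}{\theta(w-v)}\right|-\beta\Re w,\qquad Y=2\partial_p\Phi=\frac{\gamma}{Z'(w)-Z'(v)},\qquad\Phi_0=v-\beta T .
\end{equation}
The expression of $Y$ follows from \eqref{eq:heat}. Let $Y_+(u)>Y_-(u)>0$ be its values on the right and left sides of $\Sigma$.

We also need Tricomi's inversion formula. If $F$ is smooth and
\[
\sH_LF(u)=\frac1\pi\int_{-L}^L\frac{F(u)-F(u')}{u-u'}\frac{du'}{\sqrt{L^2-u'^2}},
\]
then for real $u$
\begin{equation}\label{eq:tricomi}
\mathrm{p.v.}\!\int_{-L}^L\frac{\sH_LF(u')\sqrt{L^2-u'^2}}{\pi(u-u')}du'=F(u)-\sH_LF(u)\sgn(u)\sqrt{(u^2-L^2)_+}+\text{const}.
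\end{equation}
The constant vanishes when $F$ is odd.

\begin{proposition}\label{pro:eq}$ $
\begin{enumerate}
\item The density $\rho=(Y_+-Y_-)/2\pi$ on $[-L,L]$ has mass $\beta$. On the line, $\Phi=U/2-g*\rho$. This function equals $\Phi_0$ on $[-L,L]$, and decreases with $|u|$ outside.
\item The map $T\mapsto\beta$ is a decreasing diffeomorphism from $(0,\infty)$ onto $(0,1)$.
\item The energy of $\rho$ is $\mathcal E=4I(\alpha)-\log(1+c)$. Moreover $I'=\Phi_0/2$ and $I''=T/2$.
\item We have $\rho=\frac1\pi h\sqrt{L^2-u^2}$ and $\Phi'=-h\sgn(u)\sqrt{(u^2-L^2)_+}$, where $h$ is real analytic. The function $h$ and each of its derivatives are bounded uniformly in $T$, and $h\ge\min(1,T^4)/C$ on $[-L,L]$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. The function $\Phi-G(P,\cdot)$ is bounded and harmonic in the slit half-plane. By the symmetries of $\theta$, we have $\Phi=0$ for $\Re w=0$ and $\Phi=\Phi_0$ for $\Re w=T$. The horizontal derivative of $\Phi$ jumps by $2\pi\rho$ across $\Sigma$, so $\Phi=G(P,\cdot)-G\rho$. The mass of $\rho$ is given by the flux through the circle $\Re w=T$. It equals $\beta$, because $Z(w+v)-Z(w-v)$ has mean zero on that circle. Off the slit, $\partial_u\Phi=-\Im Y$ has the sign of $-u$.

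2. Differentiate $\Phi$ in $T$ at fixed $p$. The result is harmonic and bounded, because the pole is fixed and $Y$ is bounded near the boundary. It vanishes on the imaginary axis, and equals $d\Phi_0/dT=-T\,d\beta/dT$ on $\Sigma$. It is therefore $-(d\beta/dT)\Re w$, and
\begin{equation}\label{eq:dY}
\partial_TY|_p=-\frac{d\beta/dT}{Z'(w)} .
\end{equation}
The left side is also $\partial_TY|_w-\partial_wY\,\partial_TZ/Z'$. Comparing the poles at $w_*$ gives $d\beta/dT=-\gamma|Z''(w_*)|^2/Z'(v)^2<0$.

As $T\to\infty$, the expansion $Z=\frac12\coth\frac w2-2\sum_{j\ge1}\frac{q^j}{1-q^j}\sinh jw$ gives
\begin{equation}\label{eq:largeT}
v\to\frac{U(0)}2,\qquad \beta\sim\frac{2q\gamma}{Z'(v)^2}\sim|U''(0)|\,q,\qquad|Z''(w_*)|\sim2\sqrt q,\qquad L\to0,\qquad K\to1 .
\end{equation}
As $T\to0$, the modular transformation gives $\theta(w)\sim\frac{2T}\pi e^{w^2/4T}\sin\frac{\pi w}{2T}$ and
\begin{equation}\label{eq:smallT}
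Z(w)=\frac w{2T}+\frac\pi{2T}\cot\frac{\pi w}{2T}+O(e^{-9/T})\qquad(|\Im w|\le\pi),
\end{equation}
with the same error for derivatives. Write $v=T(1-x)$. Up to exponentially small errors,
\begin{equation}\label{eq:x}
T=\frac{\pi c\tan(\pi x/2)}{1+cx},\qquad \alpha=\frac{d(Tx)}{dT}=\frac{4T}{\pi^2c}+O(T^2).
\end{equation}
In particular $\beta\to1$.

3. By the first part, $\mathcal E=-G\rho(P)-\beta\Phi_0$. Letting $w\to v$ in \eqref{eq:PhiY} gives $G\rho(P)=\log\frac{2P}{|Z'(v)|\theta(2v)}+\beta v$, which proves the formula. Next, $d\mathcal E/d\beta=-2\int\Phi\,\partial_\beta\rho=-2\Phi_0$, and $d\Phi_0/d\beta=-T$.

4. We have $\Phi=\log|\cdot|*\rho-Q$ with $Q=\frac12\log(1+u^2)*\rho-U/2$. The derivatives of $Q$ are bounded uniformly in $T$. Since $\rho$ is bounded, \eqref{eq:tricomi} gives the two formulas with $h=\sH_LQ'$. At the edge, \eqref{eq:PhiY} gives
\begin{equation}\label{eq:edge}
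\rho(u)\sim\frac{\gamma\sqrt{2|Z''(w_*)|}}{\pi Z'(v)^2}\sqrt{L-u}.
\end{equation}
Thus $h>0$ on $[-L,L]$. Since $h(0)\to|U''(0)|/2$ as $T\to\infty$, only small $T$ remains.

On the right side of $\Sigma$, put $\omega(y)=-Z'(T+iy)$ for $0\le y\le\Im w_*$, so that $d|u|=\omega\,dy$. By \eqref{eq:smallT}, we have $L\le C/T$, $\omega\ge T^{-2}/C$ for $y\le T$, and $\omega'\le-T^{-2}/C$ for $y\ge T$. As $d(\omega^2)/d|u|=2\omega'$, it follows that $\omega^2\ge T^{-2}(L-|u|)/C$. The denominators of $Y_\pm$ are $O(T^{-2})$. Hence $\rho\ge T^4\omega/C\ge T^3\sqrt{L-|u|}/C$.
\end{proof}

We record the behavior at $\alpha=0$. The formulas above give $I(0+)=I'(0+)=0$. By \eqref{eq:x} and $I''=T/2$, there is a function $\hat I$, analytic at $0$, such that
\begin{equation}\label{eq:small}
\begin{gathered}
I(\alpha)=\hat I(\alpha)+O(e^{-1/(C\alpha)}),\qquad \hat I(\alpha)=\frac{c\pi^2}{48}\alpha^3+O(\alpha^4),\\
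\log K(\alpha)=\frac1{3c\alpha}+\frac13\log\alpha+\text{const}+o(1).
\end{gathered}
\end{equation}
The last formula uses $\eta^{-1}\sim\sqrt{T/\pi}\,e^{\pi^2/12T}$, $Z'(v)\sim-\pi^2/4T^2$ and $|Z''(w_*)|\sim\pi/2T^2$.

\section{Asymptotic behavior of $p^n_k$ for $k\gg n^{3/5}$}\label{sec:large}

\begin{thm}\label{thm:large}
Fix $\tau\in(-1,1)$. If $k\le n$ and $k/n^{3/5}\to\infty$, then \eqref{eq:A} holds. The relative error is $O(n^{-1+o(1)})$, uniformly for $k\ge n/\log^4n$.
\end{thm}

In this section we assume $k\ge n/\log^4n$. The remaining range is treated in Section~\ref{sec:match}. The formula is exact for $l=0$, so let $l\ge1$.

We keep $l$ fixed and introduce a real parameter $t\ge\nu/2$. The objects of Section~\ref{sec:eq} are taken at $\beta=l/t$, so that $T\ge1/(C\log^4n)$. Let $\varepsilon=\log^{-17}n$, $J=[-L-\varepsilon,L+\varepsilon]$ and
\[
\mathcal P(t)=\frac1{l!\,(2\pi)^l}\int_{J^l}\exp\Big(-\sum_{i\ne j}g(u_i-u_j)+t\sum_jU(u_j)\Big)du .
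\]
Expectations refer to the corresponding probability measure. We write $X=\sum_j\delta_{u_j}-t\rho$, a measure of mass zero. Every $o(1)$ tends to zero as $n\to\infty$, uniformly in $t$ and $l$. By Proposition~\ref{pro:eq}, the quantities $|J|^{\pm1}$, $\sup_J1/h$ and $1/(\Phi_0-\Phi(L+\varepsilon))$ are at most $t^{o(1)}$.

\subsection{Fluctuations}

\begin{lemma}\label{lem:apriori}
For each fixed $j$, $\E\|X\|_{H^{-1}}^{2j}\le t^{j+o(1)}$. The density of $u_1$ at the ends of $J$ is at most $\exp(-t^{1-o(1)})$. For $t=\nu/2$,
\begin{equation}\label{eq:trunc}
e_l=\mathcal P(\nu/2)\big(\E e^{iaX(\vartheta)}+O(e^{-\sqrt n})\big).
\end{equation}
\end{lemma}

\begin{proof}
We treat together the gas with one-particle weight $\mathsf w=\mathbf 1_J$ and, for $t=\nu/2$, the gas on $\R$ with weight $\mathsf w=|\chi|$. In both cases $\int\mathsf w\le t^C$. The density is proportional to
\[
\prod_j\mathsf w(u_j)\exp\Big(-\iint_{u\ne u'}g\,dX\,dX-2t\sum_j(\Phi_0-\Phi(u_j))\Big).
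\]
Under the product law $(\rho/\beta)^{\otimes l}$ the double integral has a negative mean. By Jensen's inequality, the normalizing constant is thus at least $e^{-Ct\log t}$.

For $0<\delta<\frac12$, let $g_\delta=\frac12\log\frac{1+u^2}{\delta^2+u^2}\le g$. Then $\int(g-g_\delta)=\pi\delta$ and $\hat g_\delta(\xi)=\pi(e^{-\delta|\xi|}-e^{-|\xi|})/|\xi|$. Taking $\delta=t^{-2}$, and using $|\hat X|\le2t$ for $|\xi|>1/\delta$, we get
\[
\iint_{u\ne u'}g\,dX\,dX\ge\iint g_\delta\,dX\,dX-Ct\log t\ge\|X\|_{H^{-1}}^2/C-Ct\log t .
\]
The joint density is therefore at most $\prod\mathsf w(u_j)\exp(Ct\log t-\|X\|_{H^{-1}}^2/C)$. This proves the first claim.

Put $X'=X-\delta_{u_1}$. The event $\|X'\|_{H^{-1}}>t^{3/4}$ contributes at most $\mathsf w(u)e^{-t^{3/2}/C}$ to the density of $u_1$. Off this event, we use that the conditional density of $u_1$ is proportional to $\mathsf w\exp(2t(\Phi-\Phi_0)-2g*X')$. Take $\delta=t^{-1/8}$. Both $g_\delta$ and $g*\delta^{-1}\mathbf 1_{[0,\delta]}$ have $H^1$ norm at most $C/\delta$. The first bound gives $g*X'\ge-t^{7/8+o(1)}$ everywhere. The second, with Jensen's inequality on $[0,\delta]$, bounds the conditional normalizing constant below by $\exp(-t^{7/8+o(1)})$. Outside the interior of $J$, the density of $u_1$ is thus at most $\mathsf w(u)\exp(-t^{1-o(1)})$.

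Finally, $\chi=1+O(2^{-N})$ on $J$ and $\rho(\vartheta)=0$. So Proposition~\ref{pro:cauchy} gives \eqref{eq:trunc}.
\end{proof}

For a smooth function $\xi$ on $J$, set
\[
D_\xi(u,u')=\frac{\xi(u)-\xi(u')}{(u-u')(1+(u-u')^2)},\qquad \Xi\xi=U'\xi+2\int D_\xi(\cdot,u')\,d\rho(u')=2\xi\Phi'+2g*(\xi\rho)' .
\]
Integration by parts gives, for a smooth function $F$ of the configuration,
\begin{equation}\label{eq:loop}
\E\Big[\big(tX(\Xi\xi)+X^{\otimes2}(D_\xi)\big)F+\sum_j\xi(u_j)\partial_jF\Big]=O\big(e^{-\sqrt t}\|\xi\|_\infty\|F\|_\infty\big).
\end{equation}
The term of order $t^2$ vanishes because $\Phi'=0$ on $[-L,L]$. The boundary terms are bounded by Lemma~\ref{lem:apriori}.

We next invert $\Xi$. Since $\hat g\asymp(1+|\cdot|)^{-1}$, the Riesz representation theorem applies to the distributions of mass zero in $H^{-1/2}$ supported in $[-L,L]$. For smooth $f$ it gives a unique such $\sigma_f$ with $2g*\sigma_f=f+\text{const}$ on $(-L,L)$, and $\|\sigma_f\|_{H^{-1/2}}\le t^{o(1)}\|f\|_{C^1(J)}$. Put
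\[
\tilde f=f-\log(1+u^2)*\sigma_f,\qquad \xi_f=-\sH_L\tilde f/(2h).
\]
By \eqref{eq:tricomi}, the logarithmic potentials of $(\xi_f\rho)'$ and $\sigma_f$ differ by a constant on $(-L,L)$. Both have mass zero, so they are equal. A second use of \eqref{eq:tricomi} gives
\[
\Xi\xi_f=f+\text{const}\ \text{ on }J,\qquad\|\xi_f\|_{C^r(J)}\le t^{o(1)}\|f\|_{C^{r+1}(J)}.
\]
We write $\cC(f,f_1)=\sigma_f(f_1)=-\rho(\xi_ff_1')$, and extend this bilinear form linearly to smooth kernels.

\begin{lemma}\label{lem:loop}
With $V=-\xi_U/t$, we have
\[
\E X(U)=\cC(D_V)+O(t^{-2+o(1)}),\qquad \E e^{iaX(\vartheta)}=e^{-\cC(\vartheta,\vartheta)/8}+O(t^{-1+o(1)}).
\]
\end{lemma}

\begin{proof}
Write $W\prec y$ if each fixed moment norm of $W$ is at most $t^{o(1)}y$, uniformly for $f$ in the unit ball of some fixed $C^r(J)$. A smooth kernel on $J^2$ can be extended and expanded in a Fourier series, at the cost of a factor $t^{o(1)}$. So a bound $X(f)\prec y$ implies $X^{\otimes2}(D_{\xi_f})\prec y^2$. Lemma~\ref{lem:apriori} provides $y=t^{1/2}$.

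Let $W=tX(f)+X^{\otimes2}(D_{\xi_f})$. Deterministically, $|\sum_j\xi_f(u_j)\partial_jW|\le t^{2+o(1)}$. Taking for $F$ the odd powers of $W$ in \eqref{eq:loop} gives $W\prec t$. Hence $X(f)\prec1$, and then $X^{\otimes2}(D_{\xi_f})\prec1$.

The choice $F=X(f_1)$ now gives $\E X(f)X(f_1)=\cC(f,f_1)+O(t^{-1+o(1)})$. The choice $F=1$ gives $\E X(U)=\E X^{\otimes2}(D_V)$ up to a negligible error, and the first claim follows. Finally take $\xi=\xi_\vartheta$ and $F=e^{iyX(\vartheta)}$ with $|y|\le1$. We get $\partial_y\E F=-y\,\cC(\vartheta,\vartheta)\E F+O(t^{-1+o(1)})$, which we integrate up to $y=a$.
\end{proof}

\subsection{Evaluation of the constants}

\begin{lemma}\label{lem:const}
We have $\cC(\vartheta,\vartheta)=\frac12\log(2P/\gamma)$ and $\cC(D_V)=\frac d{dt}\log K$.
\end{lemma}

\begin{proof}
Let $p=Z(w)$ and $p'=Z(w')$ lie in the slit half-plane. Then
\[
2\,\cC\big(G(p,\cdot),G(p',\cdot)\big)=G(p,p')-\log\left|\frac{\theta(w'+\bar w)}{\theta(w'-w)}\right| .
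\]
Indeed, both sides are bounded harmonic functions of $p'$. They vanish on the imaginary axis, equal $G(p,\cdot)$ plus a constant on $\Sigma$, and have no flux through $\Sigma$.

On the line, $G(p,\cdot)=-\Re\ell_p$ with $\ell_p(p_1)=\log\frac{p-p_1}{p+1-p_1}$. Apply $\partial_p\partial_{p'}$, then integrate from infinity. We obtain
\begin{equation}\label{eq:cov}
\cC(\ell_p,\ell_{p'})=\log\frac{\theta(w-w')}{(p'-p)\theta(w)\theta(w')}.
\end{equation}
By analytic continuation this holds for $|\Re w|,|\Re w'|<T$. We have $\vartheta=(\ell_P+\ell_{-P})/2i$, and the duplication formula reads $\theta(2v)=Z''(v)\theta(v)^4$. The first claim follows.

For the second, let $W_p=\partial_p\ell_p$ and $\tilde V(\frac12+iu)=iV(u)$. The function $\tilde V$ is analytic near $\Sigma$. By the residue theorem, for a contour closely surrounding $\Sigma$,
\[
D_V=\frac1{4\pi i}\oint\tilde V(p)\big(W_p\otimes W_p+W_{p-1}\otimes W_{p-1}\big)dp .
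\]
Put $\mathsf e=\frac d{dT}\log\eta$. The product formulas give $\log(\theta(x)/x)=-\mathsf ex^2/2+O(x^4)$. Thus \eqref{eq:cov} yields
\[
\cC(W_p,W_p)=\tfrac16\{w,p\}+\mathsf e\,(dw/dp)^2,
\]
where braces denote the Schwarzian derivative. The term $\cC(W_{p-1},W_{p-1})$ is the same expression for the solution $w(p-1)+2T$ of $Z(w)=p$. The two solutions are exchanged across $\Sigma$. The sum of the two terms is therefore meromorphic near $\Sigma$, with poles only at its ends.

Near the end $p_*=Z(w_*)$, put $\lambda^2=p-p_*$, so that $\{w,p\}=\frac3{8\lambda^4}+\frac{\{w,\lambda\}}{4\lambda^2}$. This end contributes
\begin{equation}\label{eq:res}
\frac{\tilde V'(p_*)}{16}+\frac{\tilde V(p_*)}4\Big(\frac{dw}{d\lambda}\Big)^2\Big(\mathsf e-\frac16\{\lambda,w\}\Big)\Big|_{\lambda=0}
\end{equation}
to $\cC(D_V)$. Write $Z_j=Z^{(j)}(w_*)$. Taylor's formula gives $(dw/d\lambda)^2=2/Z_2$ and $\{\lambda,w\}=\frac14(Z_4/Z_2-Z_3^2/Z_2^2)$ at $\lambda=0$. By \eqref{eq:heat},
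\[
\frac{dp_*}{dT}=-Z_2,\qquad\frac{dw_*}{dT}=\frac{Z_3}{Z_2}+2p_*,\qquad\frac d{dT}\log Z_2=-4\{\lambda,w\}.
\]

It remains to identify $V$ at the ends. Differentiating $2g*(t\rho)=tU+\text{const}$ in $t$ shows that $\partial_t(t\rho)=\sigma_U=-(Vt\rho)'$. The mass of $t\rho$ between a point and an end is thus transported by $V$. By \eqref{eq:edge}, this implies
\[
\tilde V(p_*)=\frac{dp_*}{dt},\qquad\tilde V'(p_*)=-\frac23\frac d{dt}\log\frac{t\gamma|Z_2|^{1/2}}{Z'(v)^2}.
\]
Hence \eqref{eq:res} is the derivative in $t$ of
\[
-\frac1{24}\log\frac{t\gamma|Z_2|^{1/2}}{Z'(v)^2}-\frac12\log\eta-\frac1{48}\log|Z_2|=\frac12\log K-\frac1{24}\log l .
\]
The other end contributes the same amount.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large} for $k\ge n/\log^4n$]
The ends of $J$ move at speed $|V(L)|\le t^{-1+o(1)}$. By Lemma~\ref{lem:apriori}, $\frac d{dt}\log\mathcal P=t\rho(U)+\E X(U)+O(e^{-\sqrt t})$. By Proposition~\ref{pro:eq}, $t\rho(U)=-\frac d{dt}(t^2\mathcal E)$. Lemmas~\ref{lem:loop} and~\ref{lem:const} therefore give
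\[
\frac d{dt}\log\big(\mathcal Pe^{t^2\mathcal E}/K\big)=O(t^{-2+o(1)}).
\]
Let $t\to\infty$ with $n$ and $l$ fixed. Laplace's method and the Gaussian Selberg integral give
\[
\mathcal P(t)\sim(2\pi)^{-l/2}e^{tlU(0)}(t|U''(0)|)^{-l^2/2}\prod_{j<l}j!\,.
\]
By \eqref{eq:largeT} and $d^2\mathcal E/d\beta^2=2T$, we also have
\[
t^2\mathcal E=-tlU(0)-\frac{l^2}2\log\frac l{t|U''(0)|}+\frac{3l^2}4+o(1).
\]
So $\mathcal Pe^{t^2\mathcal E}/K\to B_l$. We integrate back to $t=\nu/2$ and use \eqref{eq:trunc}:
\[
e_l=B_l\,K(\alpha)\,(\gamma/2P)^{1/16}e^{-\nu^2\mathcal E/4}\big(1+O(n^{-1+o(1)})\big).
\]
Since $I'(\alpha)\ge\alpha^2/C$ and $|\log K|\le C/\alpha$, this formula shows that $e_{l-1}/e_l\le e^{-\sqrt n}$. We conclude with \eqref{eq:bonf}, $p^n_n=(1+c)^{1/16-\nu^2/4}$ and $(1+c)\gamma/2P=1+c\alpha$.
\end{proof}

\section{Asymptotic behavior of $p^n_k$ for $k=O(n^{3/5})$}\label{sec:small}

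\begin{thm}\label{thm:small}
Fix $\tau\in(-1,1)$. If $1\le k=O(n^{3/5})$, then \eqref{eq:B} holds. For fixed $k\ge0$,
\begin{equation}\label{eq:fixed}
p^n_k\sim\frac{2e^{E_0}}{k!}\Big(\frac{2n}c\Big)^{k/2}\exp\Big(-\sqrt{\frac n{2\pi c}}\,\zeta(\tfrac32)\Big),\qquad E_0=\sum_{j\ge1}c_j,
\end{equation}
where $c_j=\frac1{4\pi j}\big(\sum_{0<i<j}(i(j-i))^{-1/2}-\pi\big)$.
\end{thm}

The constant $\log2+E_0$ is the one found by Forrester \cite{F15} in the bulk gap probability.

\subsection{The generating function}

Let $\hat m=\sum_j(\delta_{x_j}+\delta_{-x_j})+a\delta_0$, which has mass $\nu$. By Proposition~\ref{pro:gen},
\[
D(s):=\sum_kp^n_k\,e^{s(k-1/2)/2}=\E\,e^{\hat m(f_s)/2}.
\]
Let $R_0=\sqrt{2\nu}$, let $m_0=\frac1\pi\sqrt{(R_0^2-x^2)_+}\,dx$, and let
\[
\mathcal H_f(m)=\frac12\iint\log|x-x'|\,dm\,dm-\frac12m(x^2-f).
\]
For even $f$, denote by $\cS(R,f)$ the maximum of $\mathcal H_f(m)-\mathcal H_0(m_0)$ over signed measures of mass $\nu$ on $[-R,R]$. Expansion in Chebyshev polynomials gives
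\begin{equation}\label{eq:S}
\cS(R,f)=\int_{R_0}^R\frac{(\nu-r^2/2)^2}{2r}dr+\frac1{2\pi}\int_{-R}^Rf(x)\frac{\nu+R^2/2-x^2}{\sqrt{R^2-x^2}}dx+\cQ_R(f),
\end{equation}
where
\[
\cQ_R(f)=\frac1{8\pi^2}\iint_{[-R,R]^2}f'(x)f'(x')\log\frac{R^2-xx'+\sqrt{(R^2-x^2)(R^2-x'^2)}}{R|x-x'|}dx\,dx'.
\]
Equivalently, $\cQ_R(f)=\frac1{16}\sum j\hat f_j^2$ if $f(R\cos y)=\sum\hat f_j\cos jy$. Differentiating \eqref{eq:S} gives
\begin{equation}\label{eq:dS}
\partial_R\cS=\frac{(\nu-R^2/2+\Delta_R(f))^2}{2R},\qquad\Delta_R(f)=\frac1{2\pi}\int_{-R}^R\frac{xf'(x)\,dx}{\sqrt{R^2-x^2}}.
\end{equation}
Suppose that $R=R_f$ solves $R^2/2-\Delta_R(f)=\nu$. By \eqref{eq:tricomi}, the maximizer is then $m_f=\frac1\pi h_f\sqrt{R^2-x^2}\,dx$, with $h_f=1-\frac12\sH_Rf'$. The next lemma is proved in the appendix.

\begin{lemma}\label{lem:szego}
Fix $\kappa>0$, and let $1\le b=O(\sqrt n/\log^4n)$. Let $f$ be even and real on $\R$. Assume that $f$ is analytic, with $|f'|\le Cb$, in the domain $|\Im w|<\kappa\,(||\Re w|-b|+1/b)$. Then there is a solution $R_f\sim R_0$, and
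\[
\E e^{\hat m(f)/2}\sim e^{\cS(R_f,f)}.
\]
Suppose moreover that $b=1$, and let $\varphi=\log(x^2+y^2)$ with $A/\sqrt n\le y\le C$, where $A$ is a large enough constant. Then
\[
\E e^{\hat m(f+\varphi)/2}\sim e^{\cS(R_f,f)+(m_f-m_0)(\varphi)/2}\,\E e^{\hat m(\varphi)/2}.
\]
\end{lemma}

\begin{proposition}\label{pro:D}$ $
\begin{enumerate}
\item As $s\to-\infty$, $E(s)+s/4\to E_0$. As $s\to\infty$, $E(s)=\frac{s^2}{2\pi^2}-\frac1{12}\log s+C_0+o(1)$ for a constant $C_0$.
\item If $s\le Cn^{1/5}$ and $ne^s$ exceeds a large enough constant, then
\[
D(s)\sim\Big(1+(-1)^ne^{-2\sqrt{2ne^s/c}}\Big)\exp\Big(\Lambda(s)+E(s)-\frac{s_+^{5/2}}{15\pi c^{3/2}R_0}\Big).
\]
\item There is a function $\mathcal G(y)=\frac{2\sqrt2c}{3\pi}y^3+O(y^4)$, analytic at $0$, such that for $n^{1/5}\ll s=O(n/\log^8n)$ and $y=\sqrt{s/(c\nu)}$,
\[
\log D(s)=\nu^2\mathcal G(y)+\frac{\pi\sqrt2}{12cy}-\frac1{12}\log s+C_0+o(1).
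\]
\end{enumerate}
\end{proposition}

\begin{proof}
1. We have $E(s)=\frac1{8\pi^2}\int_0^\infty\xi|\hat f_s(\xi)|^2d\xi$. For $s<0$, expanding $f_s$ in powers of $1-e^s$ gives $E(s)+s/4=\sum c_j(1-e^s)^j$. Since $c_j=O(j^{-3/2})$, the first claim follows.

For large $s$, define $b$ by $cb^2=\log(e^s-1)=s+O(e^{-s})$, and write
\[
f_s=f^0+f^1,\qquad f^0=c(b^2-x^2)_+,\qquad f^1=\log(1+e^{-c|x^2-b^2|}).
\]
In the variable $2cb(|x|-b)$, the function $f^1$ and its derivative converge to a fixed profile, with exponential decay. Also $\int f^1=\frac{\pi^2}{6cb}+O(b^{-5})$. The quadratic form defining $E$ takes the value $c^2b^4/2\pi^2$ at $f^0$. By scale invariance, its value at $f^1$ converges. The cross term is
\[
\frac1{4\pi^2}\int f^1(x)\Big(4cb-2cx\log\Big|\frac{x+b}{x-b}\Big|\Big)dx=-\frac1{12}\log b^2+\text{const}+o(1).
\]

2. Keep this $b$ for large $s$, and let $b=1$ otherwise. The function $f_s$ is exponentially small in $n$ for $|x|>R_0/2$, and $\Delta_R(f_s)=O(b^3/\sqrt n)$ for $R\sim R_0$. The kernel of $\cQ_R$ is $\log(2R/|x-x'|)$ plus an analytic function of $(x/R,x'/R)$. Only the part of this function that is odd in both variables contributes, so $\cQ_{R_0}(f_s)=E(s)+O(b^6/n)$. For $b=O(n^{1/10})$, expanding $\sqrt{R_0^2-x^2}$ in \eqref{eq:S} gives
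\[
\cS(R_0,f_s)=\Lambda(s)+E(s)-\frac1{4\pi R_0}\int x^2f_s+o(1).
\]
This is the announced exponent up to $o(1)$. If $e^s\ge\frac12$, then $f_s'(w)=-2cw/(1+e^{cw^2}/(e^s-1))$ satisfies the hypothesis of Lemma~\ref{lem:szego} for small $\kappa$. By \eqref{eq:dS}, $\cS(R_{f_s},f_s)-\cS(R_0,f_s)=O(b^9n^{-5/2})$, and the claim follows.

If $e^s<\frac12$, define $y$ by $e^{-cy^2}=1-e^s$, and write $f_s=f+\varphi$. Then $|f'(w)|\le C/(1+|w|)$ in the domain of Lemma~\ref{lem:szego}. So $\Delta_R(f)$, $\Delta_R(\varphi)$ and $R_f^2-R_0^2$ are bounded. By \eqref{eq:dS},
\[
\cS(R_f,f)+\tfrac12m_f(\varphi)=\cS(R_f,f_s)-\cQ_{R_f}(\varphi)=\cS(R_0,f_s)-\cQ_{R_f}(\varphi)+o(1).
\]
Direct computation gives
\[
\cQ_{R_f}(\varphi)=\frac12\log\frac{R_0}{4y}+o(1),\qquad\frac12m_0(\varphi)=\frac\nu2\log\frac\nu{2e}+R_0y-\frac{y^2}2+o(1).
\]
By Heine's formula and the asymptotics of the Hermite polynomials on bounded complex sets \cite[\S8.22]{Szego},
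\[
\E e^{\hat m(\varphi)/2}=\frac{|H_n(iy)|}{2^n\sqrt y}\sim\Big(\frac\nu{2e}\Big)^{\nu/2}\sqrt{\frac{R_0}{4y}}\,e^{-y^2/2}\big(e^{R_0y}+(-1)^ne^{-R_0y}\big).
\]
The second part of Lemma~\ref{lem:szego} now gives $D(s)\sim(1+(-1)^ne^{-2R_0y})e^{\cS(R_0,f_s)}$, as required.

3. Let $R=R_{f^0}$. By scaling and the implicit function theorem, $R/\sqrt\nu$ is an analytic function of $b/\sqrt\nu$ near $0$. By \eqref{eq:S}, so is $\mathcal G=\nu^{-2}\cS(R,f^0)$. No logarithm of $b/R$ appears, since $\int(f^0)'=0$.

We have $\Delta_R(f^1)=O(1/(bR))$. So Lemma~\ref{lem:szego} and \eqref{eq:dS} give $\log D(s)=\cS(R,f^0+f^1)+o(1)$. The contribution of $f^1$ to the linear term of \eqref{eq:S} is $\frac{\pi R_0}{12cb}+O(R_0b^{-5}+b/R_0)$. In the terms of $\cQ_R$ that involve $f^1$, two integrations by parts bound the contribution of the analytic part of the kernel by $CR^{-2}\int f_s\int f^1+o(1)=o(1)$. The logarithmic part was computed in the first step.
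\end{proof}

\subsection{From the generating function to $p^n_k$}\label{sec:match}

As in \cite{F24}, we use the local limit theorem for sums of independent Bernoulli variables \cite{Pitman}. If such a sum has variance $\sigma^2$, its probabilities differ from the Gaussian density of the same mean and variance by $O(\sigma^{-2})$, uniformly. Exponential tilting preserves this class of laws. Suppose that $\sigma\to\infty$, that $\delta$ is bounded, and that for every fixed real $x$
\begin{equation}\label{eq:tilt}
\log\frac{D(s+x/\sigma)}{D(s)}=\frac{(k-\frac12)x}{2\sigma}+\delta x+\frac{x^2}2+o(1).
\end{equation}
Convergence of Laplace transforms then identifies the mean and the variance of the tilted law, and we obtain
\begin{equation}\label{eq:llt}
p^n_k\sim\frac{e^{-\delta^2/2}}{\sqrt{2\pi}\,\sigma}D(s)\,e^{-s(k-1/2)/2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Passing to subsequences, we may assume that $k\to\infty$ or that $k$ is fixed. Since $\partial_s^2f_s=\partial_sf_s(1-\partial_sf_s)$, we have $\Lambda''>0$ and $|\Lambda'''|\le\Lambda''$. Let $\Lambda'(s)=k/2$ and $\sigma^2=\Lambda''(s)$. The integral defining $\Lambda$ gives
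\[
\sqrt{2ne^s/c}\sim k,\quad\sigma^2\sim\frac k4\quad(s\to-\infty),\qquad\qquad s\sim\frac{c\pi^2k^2}{8n},\quad\sigma^2\sim\frac k{4s}\quad(s\to\infty).
\]
If $k\to\infty$, then $\sigma\to\infty$, and Proposition~\ref{pro:D} gives \eqref{eq:tilt} with $\delta=s_+/(\pi^2\sigma)$. Moreover
\[
\frac{\delta^2}2=\frac{c^3\pi^2k^5}{256\,n^3}+o(1),\qquad\frac{s_+^{5/2}}{15\pi c^{3/2}R_0}=\frac{c\pi^4k^5}{3840\,n^3}+o(1).
\]
So \eqref{eq:llt} and Stirling's formula give \eqref{eq:B}.

For fixed $k$, take instead $e^s=cx^2/2n$, with $x$ large and fixed. Then $\Lambda(s)=\Lambda(-\infty)+x+o(1)$. Along each parity of $n$, Proposition~\ref{pro:D} gives
\[
e^{-\Lambda(-\infty)-E_0}\sum_kp^n_k\Big(\frac c{2n}\Big)^{k/2}x^k\longrightarrow e^x+(-1)^ne^{-x}.
\]
These polynomials have nonnegative coefficients, so they are locally bounded in the complex plane. By Vitali's theorem their coefficients converge. This is \eqref{eq:fixed}, which is equivalent to \eqref{eq:B} for fixed $k\ge1$.
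\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:large}]
Let $n^{3/5}\ll k\le2n/\log^4n$. The equation $\mathcal G'(y)=c\alpha y$ has a solution $y\sim\pi\alpha/\sqrt8$ that is analytic in $\alpha$ near $0$. Take $s=c\nu y^2$, and let $\sigma^2$ be the second derivative of $\nu^2\mathcal G$ with respect to $s$. Then $\sigma^2\sim2/(c\pi^2\alpha)$, and the third derivative is $O(\sigma^2/s)$. When $s$ changes by $O(1/\sigma)$, the term in $1/y$ of Proposition~\ref{pro:D} changes by $O(n^{1/4}s^{-5/4})=o(1)$. Thus \eqref{eq:tilt} holds with $\delta=0$, and
\[
\log p^n_k=-\nu^2\tilde I(\alpha)+\frac1{3c\alpha}+\frac13\log\alpha-\frac1{12}\log n+\tilde C+o(1).
\]
Here $\tilde C$ is a constant, and $\tilde I=c\alpha y^2/2-\mathcal G(y)$ is analytic at $0$.

By \eqref{eq:small}, the logarithm of the right side of \eqref{eq:A} has the same form in this range, with $\hat I$ and some constant $\hat C$. We have already proved \eqref{eq:A} for $n/\log^4n\le k\le2n/\log^4n$. For these $k$, it follows that $\nu^2(\tilde I-\hat I)(\alpha)\to\tilde C-\hat C$. A nonzero analytic function vanishes at $0$ to finite order, and $\nu^2\alpha^j\to\infty$ for every $j$. Hence $\tilde I=\hat I$ and $\tilde C=\hat C$.
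\end{proof}

\section{The minimizer $\mu_\alpha$}\label{sec:mu}

In this section $\tau=0$, so that $P=1$ and $\gamma=1+\alpha$. Comparing Theorem~\ref{thm:large} with the limit proved in \cite{GPTW} gives $\mathcal I[\mu_\alpha]=I(\alpha)$. The function $Y$ of \eqref{eq:PhiY} also describes the minimizer.

\begin{thm}\label{thm:mu}
Let $0<\alpha<1$.
\begin{enumerate}
\item Off the real line, $\mu_\alpha$ has density $1/\pi$ on the domain
\[
V_\alpha=\big\{(\tfrac i2-u)\sqrt y:\ |u|<L,\ Y_-(u)<y<Y_+(u)\big\}
\]
and on its complex conjugate, and vanishes elsewhere. The boundary of $V_\alpha$ is the analytic Jordan curve $iZ(w)\sqrt{Y(w)}$, $\Re w=T$.
\item The real component of $\mu_\alpha$ has support $[-\sqrt{1+\alpha},\sqrt{1+\alpha}]$. For $w\in(0,i\pi]$, its density at the points $\pm|Z(w)|\sqrt{Y(w)}$ is $\sqrt{Y(w)}/\pi$.
\item The domains $V_\alpha$ decrease strictly with $\alpha$, and shrink to the point $i\sqrt{2/3}$ as $\alpha\to1$.
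\end{enumerate}
\end{thm}

\begin{proof}
The map $(u,y)\mapsto(\frac i2-u)\sqrt y$ is an analytic diffeomorphism, with Jacobian of modulus $\frac14$. So $V_\alpha$ has area $\pi\beta/2$. Its boundary is regular, because $Z'$ and $\partial_wY$ have no common zero on $\Re w=T$. By \eqref{eq:dY}, $Y_+$ decreases and $Y_-$ increases with $T$. Together with \eqref{eq:largeT}, this proves the third claim.

The function $r=\sqrt{-Y}$ maps the rectangle with corners $0,T,T+i\pi,i\pi$ conformally onto the first quadrant. Consider $z=pr$, where $p=Z(w)$. On the boundary path from $i\pi$ through $0$ to $v$, the function $z$ is real. It goes from $0$ to $+\infty$, and $z(0)=\sqrt\gamma$. On the path from $i\pi$ through $T+i\pi$ and $T$ to $v$, the function $r$ is imaginary, and $\Im z=|r|\Re p$ increases strictly from $0$ to $\infty$. There $z$ follows the imaginary axis, then the right half of $\partial V_\alpha$, then the imaginary axis again. By the argument principle, $z$ maps the rectangle conformally onto the first quadrant minus the closure of $V_\alpha$.

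Define $F=z-r=(p-1)r$ on this domain, and $F=\bar z$ on $V_\alpha$. The two definitions agree on $\partial V_\alpha$, where $\bar p=1-p$ and $\bar r=-r$. Extend $F$ by $F(-z)=-F(z)$ and $F(\bar z)=\overline{F(z)}$. The function $r$ is imaginary on the imaginary axis and on $[0,\sqrt\gamma]$, and real on $[\sqrt\gamma,\infty)$. So $F$ is continuous off $[-\sqrt\gamma,\sqrt\gamma]$, where its boundary values are $x\mp i\sqrt Y$. At infinity, $zF=-p(p-1)Y\to1$. Hence $F$ is the Cauchy transform of the measure $\mu=\frac1\pi\bar\partial F$, which is the measure in the statement. It has total mass $1$, and $\mu(\R)=1-\beta=\alpha$.

Let $\mathcal V(z)=\frac12|z|^2-\int\log|z-z'|\,d\mu(z')$, so that $(\partial_x-i\partial_y)\mathcal V=\bar z-F$. The function $\mathcal V$ is constant on $V_\alpha$. In the rest of the first quadrant, $\partial_x\mathcal V=\Re r\ge0$. On the imaginary axis, $\partial_y\mathcal V=(2p-1)|r|$ is negative below $V_\alpha$ and positive above it. So $\mathcal V$ attains its global minimum on $V_\alpha$, and its minimum over $\R$ on all of $[-\sqrt\gamma,\sqrt\gamma]$. For any other probability measure $\mu'$ with $\mu'(\R)=\alpha$ and $\mathcal I[\mu']<\infty$,
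\[
\mathcal I[\mu']-\mathcal I[\mu]=(\mu'-\mu)(\mathcal V)-\frac12\iint\log|z-z'|\,d(\mu'-\mu)\,d(\mu'-\mu).
\]
The first term is nonnegative and the second is positive. Thus $\mu=\mu_\alpha$.
\end{proof}

\section{Conclusion}

\begin{enumerate}
\item Every sequence $k=k_n$ has a subsequence covered by Theorem~\ref{thm:large} or by Theorem~\ref{thm:small}. For fixed $\tau$, the law of the number of real eigenvalues is thus known up to a factor $1+o(1)$ on its whole support.
\item The rate function of \cite{GPTW} is the function $I$ of \eqref{eq:IK}. It is analytic and strictly convex on $(0,1)$, with $I''=T/2$. Its cubic behavior at $0$ matches the right tail of the rate function of \cite{BJLS}.
\item The conditioned spectrum consists of the interval $[-\sqrt{1+\alpha},\sqrt{1+\alpha}]$ and of two explicit domains with analytic boundaries, which shrink as $\alpha$ grows.
\end{enumerate}
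Our estimates are not uniform as $\tau\to1$, so they do not cover the weakly asymmetric regime.

\appendix
\section{Proof of Lemma~\ref{lem:szego}}

Put $d(x)=||x|-b|+1/b$ and $\epsilon=b\log n/\sqrt n$, so that $\epsilon\log^2n\to0$. We decrease $\kappa$ a finite number of times without further mention.

\paragraph{Change of variables.}
Since $\Delta_R(f)=O(bR)$, there is a solution $R=R_f=R_0(1+O(\epsilon))$. By Cauchy's estimate, $|f'(w)-f'(x)|\le Cb|w-x|/d(x)$ for real $x$ and $w$ in the domain. Hence $h_f=1+O(\epsilon)$ in the domain. Define an odd increasing bijection $\zeta$ of $\R$ by
\[
\int_0^{\zeta(x)}h_f(x')\sqrt{|R^2-x'^2|}\,dx'=\int_0^x\sqrt{|R_0^2-x'^2|}\,dx' .
\]
It sends $R_0$ to $R$ and $m_0$ to $m_f$.

The inverse of $\zeta$ extends analytically to the domain, with derivative $1+O(\epsilon)$. For $|\Re w|\le R/2$ this follows directly from the definition. For $\Re w\ge R/4$, put $\Psi(x)=(\int_1^x\sqrt{x'^2-1}\,dx')^{2/3}$. This function is conformal in a thin sector around $[\frac15,\infty)$, and grows like $x^{4/3}$. The definition reads $\Psi(\zeta^{-1}(w)/R_0)=\Psi(w/R)(1+O(\epsilon))$, with an analytic error. Thus $\zeta^{-1}(w)=w(1+O(\epsilon))$, and Cauchy's estimate applies.

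Now replace $b$ by $\zeta^{-1}(b)$ in the definition of $d$. Let $\Gamma$ be the pair of curves
\[
|\Im w|=\kappa\min\big(d(\Re w),\,|\Re w|+A/\sqrt n\big).
\]
On and between them, $\zeta$ is analytic with $\zeta'=1+O(\epsilon)$. Hence $H(w,w')=\log\frac{\zeta(w)-\zeta(w')}{w-w'}=O(\epsilon)$ there. Likewise $\varphi\circ\zeta-\varphi=O(\epsilon)$, since $|w^2+y^2|\ge|w|^2/C$.

Substitute $\zeta(x_j)$ for $x_j$ in the integral, and expand in $X=\hat m-m_0$. By \eqref{eq:tricomi} and the definition of $\zeta$, the function $\int H(x,\cdot)\,dm_0-\frac12(\zeta^2-f\circ\zeta-x^2)$ is constant on $\R$. So the linear term vanishes, and
\begin{equation}\label{eq:transport}
\E e^{\hat m(f)/2}=e^{\cS(R,f)}\,\zeta'(0)^{-a^2/2}\,\E e^{X^{\otimes2}(H)/2}.
\end{equation}
For $f+\varphi$, the last expectation contains the additional factor $e^{\hat m(\varphi\circ\zeta)/2}$, where
\[
\hat m(\varphi\circ\zeta)=\hat m(\varphi)+(m_f-m_0)(\varphi)+X(\varphi\circ\zeta-\varphi).
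\]
Let $S(w)=\int(w-x)^{-1}dX(x)$ and $\mathcal N=\int_\Gamma|S(w)|\,|dw|$. Cauchy's formula gives
\begin{equation}\label{eq:NN}
|X^{\otimes2}(H)|\le C\epsilon\mathcal N^2,\qquad|X(\varphi\circ\zeta-\varphi)|\le C\epsilon\mathcal N .
\end{equation}

\paragraph{A Gaussian bound on $\mathcal N$.}
Fix $w\in\Gamma$ with $\delta=\Im w>0$, and put $B=R_0+|w|$. Let $W=\int(w-x)^{-1}d\hat m(x)$ and $W_\pm=w\pm\sqrt{w^2-R_0^2}$, so that $S=W-W_-$. Integration by parts with the vector field $\xi(x)=x/(w^2-x^2)$ gives $\E[\Theta F+\sum_j\xi(x_j)\partial_jF]=0$, where
\[
\Theta=\frac{W^2}2-wW+\nu-\frac{a^2}{2w^2}=\frac{S\,(W-W_+)}2-\frac{a^2}{2w^2}.
\]
On $\Gamma$ we have $\Im W_+\ge B/C$ and $\Im W\le1/\delta\le C\sqrt n/A+Cb$. If $A$ is large, it follows that $|W-W_+|\ge(B+|S|)/C$. Therefore
\begin{equation}\label{eq:stab}
|S|(B+|S|)\le C(|\Theta|+\delta^{-2}).
\end{equation}
Using $|W_-|+1/\delta\le Cn/B$, we deduce
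\[
\sum_j|\xi(x_j)\,\partial_j\Theta|\le\delta^{-2}|W-w|\,(|W|+1/\delta)\le C\delta^{-2}(n+|\Theta|).
\]
For $|w|\ge R_0$ the term $|\Theta|$ can be omitted, because $|W|\le Cn/B$ there. The choice $F=\bar\Theta|\Theta|^{2j-2}$ gives $\|\Theta\|_{L^{2j}}\le C(\sqrt{jn}/\delta+j/\delta^2)$, without the last term if $|w|\ge R_0$. By \eqref{eq:stab}, $\|S\|_{L^{2j}}\le C\sqrt{jn}/(\delta B)$ for all $j\ge1$. Integrating along $\Gamma$ gives $\|\mathcal N\|_{L^{2j}}\le C\sqrt j\log n$, that is,
\begin{equation}\label{eq:subg}
\E\exp\big(\mathcal N^2/(C\log^2n)\big)\le2 .
\end{equation}

\paragraph{End of the proof.}
By \eqref{eq:subg} and Jensen's inequality, $\E e^{C\epsilon\mathcal N^2}\to1$. With \eqref{eq:transport} and \eqref{eq:NN}, this proves the first claim.

For the second, tilt the law by $\prod_j(x_j^2+y^2)$, which is proportional to $e^{\hat m(\varphi)/2}$. Let $\pi_j$ be the orthonormal Laguerre polynomials of parameter $a$. By Heine's formula and its analogue for the square \cite{Szego}, the density of the tilted law has second moment $\sum_{j\le N}\pi_j(-y^2)^2/\pi_N(-y^2)^2$. This is at most $Cn$, because $\pi_j(-y^2)/\pi_j(0)$ increases with $j$ and $\pi_j(0)^2\asymp(j+1)^a$. By the Cauchy--Schwarz inequality, \eqref{eq:subg} holds for the tilted law with $Cn$ in place of $2$. Here $b=1$, so $\epsilon\log^3n\to0$, and Jensen's inequality concludes as before. \qed

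\end{document}
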